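\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\chii}{\overline{\chi}_{\infty}}
\DeclareMathOperator{\tr}{tr}
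\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\law}{law}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A Change-of-Variables Proof of $\chi \leq \chi^*$]{A Change-of-Variables Proof of $\chi \leq \chi^*$ for Conditional Free Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biane, Capitaine, and Guionnet showed that microstates free entropy is at most non-microstates free entropy, and Jekel and Pi extended this to entropy conditioned on a subalgebra. We give a short proof of the conditional inequality. It compares the volumes of two microstate spaces by translating a Gaussian integral, and it uses no classical entropy, classical Fisher information, or stochastic calculus.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu attached two entropies to a self-adjoint tuple $\bX$ in a tracial von Neumann algebra. The \emph{microstates free entropy} $\chi(\bX)$ measures the volume of the matrix tuples that approximate $\bX$ in moments \cite{V2}. The \emph{non-microstates free entropy} $\chi^*(\bX)$ is obtained by integrating the free Fisher information $\Phi^*$ of the semicircular perturbations $\bX+t^{1/2}\bS$ \cite{V5}. Both have versions relative to a subalgebra $\cB$: Shlyakhtenko's $\overline{\chi}(\bX\mid\cB)$ \cite{Shl} and Voiculescu's $\chi^*(\bX:\cB)$ \cite{V5}.

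The two entropies coincide for free Gibbs laws with suitable convex potentials \cite{Dab,JekConvex}, but it is now known that they can differ even when both are finite \cite{OAI,JekCounter}. What holds in general is the inequality $\chi\leq\chi^*$, which Biane, Capitaine, and Guionnet \cite{BCG} deduced from large deviation bounds for matrix Brownian motion. Jekel and Pi \cite{JP} found a more elementary proof and extended the inequality to the conditional setting. They realize microstates entropy as an ultralimit of classical entropies, apply de Bruijn's identity, compare classical and free Fisher information by integrating by parts in matrix space, and exchange the ultralimit with the time integral. A further argument passes from ultrafilters to $\overline{\chi}$. A streamlined form of this method, in the unconditional case, appears in \cite[\S 5]{OAI}; it too rests on de Bruijn's identity and matrix integration by parts.

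This paper proves the theorem of Jekel and Pi without any of those steps. The observation behind the proof is that $t\,\Phi^*(\bX+t^{1/2}\bS:\cB)$ measures how well the noise $\bS$ can be predicted by a polynomial $p$ in $\bX+t^{1/2}\bS$ and $\cB$. On matrices, the map
\[
(x,s)\longmapsto (z,\,s-p(z)),\qquad z=x+t^{1/2}s,
\]
preserves volume, because it is a composition of two shears. If $x$ is a microstate for $\bX$ and $s$ is typical Gaussian noise, then $z$ is a microstate for $\bX+t^{1/2}\bS$, and subtracting the prediction raises the Gaussian density of the noise by an exponential factor. The microstate space containing $z$ must be larger than the one containing $x$ by that factor. We need only two standard inputs: the asymptotic freeness of GUE and deterministic matrices, and Voiculescu's formula for the conjugate variables of a semicircular perturbation.

Several ideas here have antecedents. Szarek and Voiculescu \cite{SV} estimated the entropy of a free sum from the fact that most pairs of microstates add up to a microstate of the sum. Tilting Gaussian noise by a non-commutative function of the matrices is the mechanism of the upper bound in \cite{BCG}; we use a single tilt, which depends on the \emph{endpoint} $z$. In classical information theory, Rioul \cite{Rioul} derives de Bruijn's identity by viewing the entropy gain as the information that the output carries about the noise, and Guo, Shamai, and Verd\'u \cite{GSV} relate it to mean-square prediction by adding noise in small increments. Testing $\Phi^*$ against polynomials is also central to \cite{JP}, and the completed square in \eqref{eq:prediction} is a form of the variational formula in \cite[\S 2]{OAI}.

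Our results concern an entropy $\chii(\bX\mid\bY)$ defined without operator-norm cutoffs, where $\bY$ generates $\cB$. It dominates by definition all the conditional microstates entropies of \cite{JP}. We show the following.
\begin{itemize}
\item For every $t>0$ (Proposition \ref{prop:step}),
\[
\chii(\bX+t^{1/2}\bS\mid\bY)\geq\chii(\bX\mid\bY)+\frac t2\,\Phi^*(\bX+t^{1/2}\bS:\cB).
\]
\item Consequently $\chii(\bX\mid\bY)\leq\chi^*(\bX:\cB)$, which contains all the assertions of \cite[Theorem 6.4]{JP} (Theorem \ref{thm:main}).
\end{itemize}
The sections are arranged as follows.
\begin{itemize}
\item \S\ref{sec:background} fixes notation and recalls asymptotic freeness.
\item \S\ref{sec:micro} defines the microstates entropies and records the Gaussian upper bound.
\item \S\ref{sec:nonmicro} defines $\Phi^*$ and $\chi^*$ and expresses $\Phi^*$ in terms of prediction.
\item \S\ref{sec:main} contains the change of variables and the proof of the theorem.
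\end{itemize}

\section{Background on free probability and random matrices}\label{sec:background}

Throughout, $(\cM,\tau)$ is a von Neumann algebra with a faithful normal tracial state, $\bX\in\cM_{\sa}^m$, and $\bY=(Y_i)_{i\in I}$ is a self-adjoint family generating a von Neumann subalgebra $\cB\subseteq\cM$. The index set $I$ is arbitrary. We let $\bS=(S_1,\dots,S_m)$ be a standard free semicircular family, free from $\cM$, in a larger tracial von Neumann algebra. For a self-adjoint $m$-tuple we write $\norm{\bX}_2^2=\sum_j\tau(X_j^2)$.

The \emph{law} of a self-adjoint family $\bA$ is the functional $\law(\bA)\colon q\mapsto\tau(q(\bA))$ on non-commutative polynomials. For $n\times n$ matrices we use the normalized trace $\tr_n$. Laws carry the topology of pointwise convergence, and all neighborhoods are taken to be open.

\begin{notation}
Let $H_n=M_n(\C)_{\sa}^m$, a Euclidean space of dimension $mn^2$ with norm $\norm{x}_2^2=\sum_j\tr_n(x_j^2)$. Let $\nu_n$ be its Lebesgue measure, and put $\lambda_n=n^{mn^2}\nu_n$. This rescaling absorbs the term $m\log n$ in the usual definition of free entropy. All integrals over $H_n$ are with respect to $\lambda_n$, so that
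\begin{equation}\label{eq:gauss}
\int_{H_n}e^{-n^2\norm{x}_2^2/(2\sigma)}\,dx=(2\pi\sigma)^{mn^2/2}\qquad(\sigma>0).
\end{equation}
The distribution $\gamma_n$ of $m$ independent GUE matrices has density
\[
g_n(s)=(2\pi)^{-mn^2/2}e^{-n^2\norm{s}_2^2/2}.
\]
Lowercase letters denote matrices: $x,s,z\in H_n$ and $y\in M_n(\C)_{\sa}^I$.
\end{notation}

We use Voiculescu's asymptotic freeness theorem \cite{V91} in the following form; see \cite[\S 4.2, Theorem 4]{MS}.

\begin{fact}\label{fact:free}
Let $\bA$ be a finite self-adjoint tuple in $\cM$, and let $a^{(n)}$ be deterministic tuples of self-adjoint $n\times n$ matrices with $\law(a^{(n)})\to\law(\bA)$. Then $\gamma_n\{s:\law(a^{(n)},s)\in\cW\}\to1$ for every neighborhood $\cW$ of $\law(\bA,\bS)$.
\end{fact}

No bound on operator norms is required here. Indeed, convergence of expected traces under exactly these hypotheses is \cite[Theorem 22.35]{NS}. For a self-adjoint polynomial $q$, the Gaussian Poincar\'e inequality bounds the variance of $\tr_n q(a^{(n)},s)$ by $n^{-2}$ times the expected trace of another fixed polynomial, so the variance tends to $0$.

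It is routine to make Fact \ref{fact:free} uniform over microstates; compare \cite{V98} and \cite[\S 2]{OAI}.

\begin{lemma}\label{lem:uniform}
For every neighborhood $\cW$ of $\law(\bX,\bY,\bS)$, there is a neighborhood $\cO$ of $\law(\bX,\bY)$ such that, for all sufficiently large $n$ and all $n\times n$ tuples $x,y$,
\[
\law(x,y)\in\cO\quad\Longrightarrow\quad\gamma_n\{s:\law(x,y,s)\in\cW\}\geq\tfrac12.
\]
\end{lemma}

\begin{proof}
After shrinking $\cW$, it involves only finitely many variables, so we may assume that $I$ is finite. Then $\law(\bX,\bY)$ has a countable neighborhood basis. If the lemma fails, there are tuples $(x_k,y_k)$ of sizes $n_1<n_2<\cdots$ that converge in law to $(\bX,\bY)$ and for which the displayed probability is less than $1/2$. Extend them to a convergent sequence of all sizes: at a missing size $n\geq n_1^2$, take the largest $k$ with $n_k^2\leq n$, and use the direct sum of $\lfloor n/n_k\rfloor$ copies of $(x_k,y_k)$ and a zero block. This sequence contradicts Fact \ref{fact:free}.
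\end{proof}

\section{Conditional Microstates Free Entropy}\label{sec:micro}

\begin{definition}
For a neighborhood $\cO$ of $\law(\bX,\bY)$ and $y\in M_n(\C)_{\sa}^I$, let
\[
\Gamma(\cO\mid y)=\{x\in H_n:\law(x,y)\in\cO\}.
\]
Define
\begin{equation}\label{eq:chi}
\chii(\bX\mid\bY)=\inf_{\cO}\,\limsup_{n\to\infty}\frac1{n^2}\log\sup_{y\in M_n(\C)_{\sa}^I}\lambda_n(\Gamma(\cO\mid y)).
\end{equation}
\end{definition}

This is Shlyakhtenko's definition with the operator-norm cutoffs omitted, as was done for $\chi$ in \cite{BB}. Let us recall the entropies of \cite[\S 4]{JP}, where $I=\N$. Write $\Gamma_R(\cO\mid y)$ for the set of $x\in\Gamma(\cO\mid y)$ whose entries have operator norm at most $R$.
\begin{itemize}
\item For a non-principal ultrafilter $\cU$ and a sequence of matrix approximations $\bY^{(n)}$ of $\bY$,
\[
\chi^{\cU}(\bX\mid\bY^{(n)}\rightsquigarrow\bY)=\sup_R\,\inf_{\cO}\,\lim_{n\to\cU}\frac1{n^2}\log\lambda_n(\Gamma_R(\cO\mid\bY^{(n)})).
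\]
\item $\chi^{\cU}(\bX\mid\cB)$ is the supremum of this quantity over the sequences $\bY^{(n)}$ that represent embeddings of $\cB$ into the ultraproduct $\prod_{\cU}M_n(\C)$.
\item $\overline{\chi}(\bX\mid\cB)$ is obtained from \eqref{eq:chi} by replacing $\Gamma$ with $\Gamma_R$, restricting $y$ to norm-bounded microstates for $\bY$, and then taking the supremum over the cutoffs.
\end{itemize}
Since $\Gamma_R\subseteq\Gamma$ and an ultralimit is at most the $\limsup$, we have at once
\begin{equation}\label{eq:dominate}
\chi^{\cU}(\bX\mid\bY^{(n)}\rightsquigarrow\bY),\quad\chi^{\cU}(\bX\mid\cB),\quad\overline{\chi}(\bX\mid\cB)\quad\leq\quad\chii(\bX\mid\bY).
\end{equation}
The last two quantities on the left do not depend on the generators $\bY$, but we will not need to know this.

We also record the usual Gaussian upper bound (compare \cite{V2}).

\begin{lemma}\label{lem:upper}
For every $\sigma>0$, we have $\displaystyle\chii(\bX\mid\bY)\leq\frac m2\log(2\pi\sigma)+\frac{\norm{\bX}_2^2}{2\sigma}$.
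\end{lemma}

\begin{proof}
Given $r>\norm{\bX}_2^2$, choose $\cO$ so that $\norm{x}_2^2<r$ on every $\Gamma(\cO\mid y)$. By \eqref{eq:gauss}, we have $\lambda_n(\Gamma(\cO\mid y))\leq e^{n^2r/(2\sigma)}(2\pi\sigma)^{mn^2/2}$. Take logarithms, divide by $n^2$, and let $r\downarrow\norm{\bX}_2^2$.
\end{proof}

\section{Conditional Non-Microstates Free Entropy}\label{sec:nonmicro}

Let $\cB\langle u\rangle$ be the algebra of non-commutative polynomials in $u_1,\dots,u_m$ with coefficients in $\cB$. The \emph{free difference quotient} $\partial_j\colon\cB\langle u\rangle\to\cB\langle u\rangle\otimes\cB\langle u\rangle$ is the derivation that vanishes on $\cB$ and sends $u_i$ to $\delta_{ij}\,1\otimes1$.

\begin{definition}[Voiculescu \cite{V5}]
Let $\bZ$ be a self-adjoint $m$-tuple. Elements $\xi_1,\dots,\xi_m$ of $L^2(\mathrm{W}^*(\bZ,\cB))$ are \emph{conjugate variables} for $\bZ$ relative to $\cB$ if
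\[
\tau(\xi_j\,q(\bZ))=\tau\otimes\tau(\partial_jq(\bZ))\qquad\text{for all }j\text{ and all }q\in\cB\langle u\rangle.
\]
They are unique if they exist. We set $\Phi^*(\bZ:\cB)=\sum_j\norm{\xi_j}_2^2$ in that case, and $\Phi^*(\bZ:\cB)=\infty$ otherwise. Finally,
\begin{equation}\label{eq:chistar}
\chi^*(\bX:\cB)=\frac12\int_0^\infty\left(\frac m{1+t}-\Phi^*(\bX+t^{1/2}\bS:\cB)\right)dt+\frac m2\log(2\pi e).
\end{equation}
\end{definition}

The next lemma restates Voiculescu's formula \cite[Corollary 3.9]{V5}. We include its short proof.

\begin{lemma}\label{lem:prediction}
Let $t>0$ and $\bZ=\bX+t^{1/2}\bS$. Then
\begin{equation}\label{eq:prediction}
t\,\Phi^*(\bZ:\cB)=\sup_p\left(\norm{\bS}_2^2-\norm{\bS-p(\bZ,\bY)}_2^2\right),
\end{equation}
where $p$ ranges over $m$-tuples of self-adjoint non-commutative polynomials with complex coefficients.
\end{lemma}

\begin{proof}
Every free cumulant of elements of $\cM$ and entries of $\bS$ that involves $S_j$ vanishes, except for $\kappa_2(S_j,S_j)=1$. So for $a_0,\dots,a_k\in\cM$, the moment--cumulant formula gives
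\[
\tau(S_j\,a_0S_{i_1}a_1\cdots S_{i_k}a_k)=\sum_{\ell\,:\,i_\ell=j}\tau(a_0S_{i_1}\cdots a_{\ell-1})\,\tau(a_\ell S_{i_{\ell+1}}\cdots a_k).
\]
Expanding $q(\bX+t^{1/2}\bS)$ into such words, we obtain $\tau(S_j\,q(\bZ))=t^{1/2}\,\tau\otimes\tau(\partial_jq(\bZ))$ for $q\in\cB\langle u\rangle$. Hence the conjugate variables are $t^{-1/2}E_{\cN}S_j$, where $E_{\cN}$ is the trace-preserving conditional expectation onto $\cN=\mathrm{W}^*(\bZ,\bY)$. By Pythagoras' theorem,
\[
t\,\Phi^*(\bZ:\cB)=\norm{E_{\cN}\bS}_2^2=\norm{\bS}_2^2-\operatorname{dist}(\bS,\cN_{\sa}^m)^2,
\]
with distance measured in $\norm{\cdot}_2$. This is \eqref{eq:prediction}, because the self-adjoint polynomials in $(\bZ,\bY)$ are $\norm{\cdot}_2$-dense in $\cN_{\sa}$.
\end{proof}

The lemma also confirms that \eqref{eq:chistar} makes sense. The right side of \eqref{eq:prediction} is a supremum of continuous functions of $t$, so it is measurable. Taking $p(\bZ,\bY)$ to be the best scalar multiple of $\bZ$ gives $\Phi^*(\bZ:\cB)\geq m^2/(\norm{\bX}_2^2+mt)$, so the integrand in \eqref{eq:chistar} has integrable positive part. In particular, the integral is the limit in $[-\infty,\infty)$ of the integrals over $[0,T]$.

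\section{Proof of the Main Result}\label{sec:main}

We begin with the change of variables described in the introduction.

\begin{proposition}\label{prop:step}
Let $t>0$ and $\bZ=\bX+t^{1/2}\bS$. Then
\[
\chii(\bZ\mid\bY)\geq\chii(\bX\mid\bY)+\frac t2\,\Phi^*(\bZ:\cB).
\]
\end{proposition}

\begin{proof}
Fix a real number $c<t\,\Phi^*(\bZ:\cB)$ and a neighborhood $\cO'$ of $\law(\bZ,\bY)$. By Lemma \ref{lem:prediction}, there is a tuple $p$ of self-adjoint polynomials with $\norm{\bS}_2^2-\norm{\bS-p(\bZ,\bY)}_2^2>c$. For matrix tuples $x,y,s$, write $z=x+t^{1/2}s$ and consider the conditions
\begin{equation}\label{eq:good}
z\in\Gamma(\cO'\mid y),\qquad\norm{s}_2^2-\norm{s-p(z,y)}_2^2>c.
\end{equation}
They say that $\law(x,y,s)$ lies in a certain neighborhood of $\law(\bX,\bY,\bS)$. By Lemma \ref{lem:uniform}, there is therefore a neighborhood $\cO$ of $\law(\bX,\bY)$ such that, for all large $n$, all $y$, and all $x\in\Gamma(\cO\mid y)$, the conditions \eqref{eq:good} hold for a set of $s$ of $\gamma_n$-measure at least $1/2$.

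Fix such an $n$ and any $y$, and let $G\subseteq H_n\times H_n$ be the open set of pairs $(x,s)$ satisfying \eqref{eq:good}. By Tonelli's theorem,
\begin{align*}
\tfrac12\,\lambda_n(\Gamma(\cO\mid y))
&\leq\iint_G g_n(s)\,dx\,ds\\
&\leq e^{-cn^2/2}\iint_G g_n\bigl(s-p(x+t^{1/2}s,y)\bigr)\,dx\,ds\\
&\leq e^{-cn^2/2}\int_{\Gamma(\cO'\mid y)}\int_{H_n}g_n\bigl(s-p(z,y)\bigr)\,ds\,dz\\
&=e^{-cn^2/2}\,\lambda_n(\Gamma(\cO'\mid y)).
\end{align*}
The second line uses the second condition in \eqref{eq:good}. The third substitutes $z=x+t^{1/2}s$ for $x$, with $s$ fixed, and uses the first condition. The last holds because every translate of $g_n$ has integral $1$.

Take the supremum over $y$, apply $n^{-2}\log$, and let $n\to\infty$ to obtain
\[
\chii(\bX\mid\bY)+\frac c2\leq\limsup_{n\to\infty}\frac1{n^2}\log\sup_y\lambda_n(\Gamma(\cO'\mid y)).
\]
Since $\cO'$ and $c$ were arbitrary, the proposition follows.
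\end{proof}

It remains to add up these gains over short time intervals.

\begin{theorem}\label{thm:main}
Let $(\cM,\tau)$ be a tracial von Neumann algebra, let $\bX\in\cM_{\sa}^m$, and let $\bY$ be a self-adjoint family generating a von Neumann subalgebra $\cB$. Then
\[
\chii(\bX\mid\bY)\leq\chi^*(\bX:\cB).
\]
In particular, if $\bY$ is countable, then for every non-principal ultrafilter $\cU$ on $\N$ and every sequence $\bY^{(n)}$ converging in law to $\bY$,
\[
\chi^{\cU}(\bX\mid\bY^{(n)}\rightsquigarrow\bY)\leq\chi^*(\bX:\cB),\qquad
\chi^{\cU}(\bX\mid\cB)\leq\chi^*(\bX:\cB),\qquad
\overline{\chi}(\bX\mid\cB)\leq\chi^*(\bX:\cB).
\]
\end{theorem}

\begin{proof}
Put $\bX_t=\bX+t^{1/2}\bS$, $f(t)=\chii(\bX_t\mid\bY)$, and $\varphi(t)=\Phi^*(\bX_t:\cB)$. We may assume that $f(0)>-\infty$.

Let $\bS'$ be a standard free semicircular family free from $\mathrm{W}^*(\cM,\bS)$. For $0<h\leq t$, the families $(\bX_{t-h}+h^{1/2}\bS',\bY)$ and $(\bX_t,\bY)$ have the same law. Both $\chii(\,\cdot\mid\bY)$ and $\Phi^*(\,\cdot:\cB)$ depend only on the joint law with $\bY$, so Proposition \ref{prop:step} applied to $\bX_{t-h}$ gives
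\[
f(t)\geq f(t-h)+\frac h2\,\varphi(t).
\]
Thus $f$ is non-decreasing, and it is finite by Lemma \ref{lem:upper}. Integrating over $t\in[h,T]$ yields
\[
\frac12\int_h^T\varphi(t)\,dt\leq\frac1h\int_{T-h}^Tf(t)\,dt-\frac1h\int_0^hf(t)\,dt\leq f(T)-f(0).
\]
Let $h\downarrow0$, and bound $f(T)$ by Lemma \ref{lem:upper} with $\sigma=1+T$. Since $\norm{\bX_T}_2^2=\norm{\bX}_2^2+mT$, we get
\[
f(0)\leq\frac12\int_0^T\left(\frac m{1+t}-\varphi(t)\right)dt+\frac m2\log(2\pi)+\frac{\norm{\bX}_2^2+mT}{2(1+T)}.
\]
As $T\to\infty$, the right side tends to $\chi^*(\bX:\cB)$. This proves the first inequality, and the others follow from \eqref{eq:dominate}.
\end{proof}

\end{document}
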